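\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Anti}{Anti}

\begin{document}

\title{Karhunen--Lo\`eve Expansions and the Support Theorem for Correlated Gaussian Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friz and Victoir proved Karhunen--Lo\`eve convergence and a support theorem for Gaussian rough paths with independent components and covariance of finite $\rho$-variation, $\rho<2$. We determine when independence can be removed. For all $\rho<2$, a trace condition on the mean L\'evy area is necessary and sufficient for Karhunen--Lo\`eve convergence in some basis. It is also necessary and sufficient for the support theorem to hold jointly with all linear observables.

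The condition always holds for covariances of finite $1$-variation, and for natural lifts of processes with stationary increments. It can fail for every $\rho>1$: we construct a planar Gaussian loop whose natural L\'evy area is almost surely $\pi$, although all its Cameron--Martin paths enclose area zero.
\end{abstract}

\section{Introduction}

Consider a continuous centered Gaussian process $X=(X^1,\dots,X^d)$ on $[0,1]$ with $X_0=0$, covariance $R(s,t)=\E[X_s\otimes X_t]$ and Cameron--Martin space $\cH$. Our standing assumption is that \emph{the diagonal entries $R^{ii}$ have finite two-dimensional $\rho$-variation for some $\rho\in[1,2)$}. We fix $p\in(2\rho,4)$. Each $h\in\cH$ then has finite $\rho$-variation, so Young integration lifts it to a $p$-rough path $S(h)$. Let $X^D$ be the piecewise linear interpolation of $X$ on a dissection $D$. If $S(X^D)$ converges in probability, in $p$-variation, as the mesh $|D|$ tends to zero, we call the limit $\X$ the \emph{natural lift} of $X$. Our starting point is the following result.

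\begin{theorem}[Friz--Victoir \cite{FV1,FV2}]\label{FV}
Suppose that $X^1,\dots,X^d$ are independent. Then $S(X^D)$ converges as $|D|\to0$, in $p$-variation and in every $L^q$, $q<\infty$. The lifted Karhunen--Lo\`eve expansions, taken component by component, converge in the same sense to the same limit $\X$. The support of the law of $\X$ is
\begin{equation}\label{support}
\supp\X=\overline{S(\cH)}.
\end{equation}
\end{theorem}

We ask whether the last two assertions hold for natural lifts with correlated components. The new feature is that L\'evy's area $A(\X)=(A(\X)_{s,t})$ can have a non-zero mean $m$. A continuous linear functional $\ell$ of the area defines a self-adjoint operator $Q_\ell$ on $\cH$ by $\langle Q_\ell h,h\rangle=\ell(A(S(h)))$. The answer is governed by the \emph{trace condition}
\begin{equation}\tag{T}\label{T}
\ell(m)=\tr Q_\ell^+-\tr Q_\ell^-\quad\text{whenever one of the two traces is finite.}
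\end{equation}
We prove the following, with no independence assumption.

\begin{itemize}
\item[(a)] Condition \eqref{T} holds if and only if the Karhunen--Lo\`eve approximations in some orthonormal basis converge to $\X$ (Theorem \ref{KL}). It implies \eqref{support}, and it is equivalent to the version of \eqref{support} in which an arbitrary linear observable of $X$ is recorded along with $\X$ (Theorem \ref{main}).
\item[(b)] If the matrix $R$ has finite $1$-variation, the natural lift exists and satisfies \eqref{T} (Theorem \ref{one}).
\item[(c)] If $X$ has stationary increments, its natural lift satisfies \eqref{T} whenever it exists, in the whole range $\rho<2$ (Theorem \ref{stat}).
\item[(d)] There is a planar process, with $R$ of finite $\rho$-variation for every $\rho>1$, whose natural lift exists and has support \emph{disjoint} from $\overline{S(\cH)}$ (Theorem \ref{counter}).
\end{itemize}

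Thus independence can be dropped from \eqref{support} for all covariance matrices of finite $\rho$-variation exactly when $\rho=1$. For $p<3$ we also identify the support when \eqref{T} fails (Proposition \ref{general}).

Rough path proofs of support theorems go back to Ledoux, Qian and Zhang \cite{LQZ}, and abstract criteria to Aida, Kusuoka and Stroock \cite{AKS}. After \cite{FV2}, the Gaussian theory was developed further in \cite{book,FGGR}, and Gassiat and Klose \cite{GK} obtained Karhunen--Lo\`eve convergence from a regularity condition on $\cH$. These works assume independent components. Bellingeri, Gassiat and Nouaille \cite{BGN} recently gave criteria for \emph{full} support, which require a dense family of admissible translations. We assume no non-degeneracy. For singular SPDEs, supports are described by renormalized lifts of smooth controls \cite{CF,HS}. No description by lifts of Cameron--Martin paths is possible in (d), where no point of the support lies above such a path.

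The dependence of L\'evy's area on the way it is approximated is classical; see Sugita \cite{Sug}. The possible values of the trace of one operator in different bases were studied by Fan, Fong and Herrero \cite{FFH}. Our construction of a basis is a vector-valued analogue and follows Chobanyan's approach \cite{Cho} to the L\'evy--Steinitz theorem. From \cite{FV2} we take two ideas: to bound projected covariances in $2$-variation, and to reach points of the support by deleting finitely many terms of the expansion.

\subsection{Notations}

For a function $a=(a_{s,t})_{0\le s\le t\le1}$ put $\|a\|_r=\sup_D(\sum_i|a_{t_i,t_{i+1}}|^r)^{1/r}$, and write $\|a\|_{r;[s,t]}$ for the same quantity over $[s,t]$. A path $x$ is identified with its increments $x_{s,t}$. Tensors carry the Euclidean norm. We often use
\begin{equation}\label{interp}
\|a\|_{r'}\le\|a\|_r^{r/r'}\|a\|_\infty^{1-r/r'},\qquad r\le r'.
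\end{equation}
For $k\le[p]$ let $B_k$ be the Banach space of continuous $(\R^d)^{\otimes k}$-valued $a$ that vanish on the diagonal and have $\|a\|_{p/k}<\infty$. The iterated integrals $S(h)=(S^k(h))_{k\le[p]}$ lie in $B=\prod_kB_k$. Geometric $p$-rough paths form a closed separable subset of $B$, with their usual topology \cite[Ch.~8]{book}. The area of $\mathbf x\in B$ is the antisymmetric part $A(\mathbf x)=\Anti\mathbf x^2$, and $A(h)=A(S(h))$. In \eqref{T}, $\ell$ ranges over $B_2^*$.

For a function $G$ on $[0,1]^2$, let $|G|_{r;[s,t]^2}$ be the $r$-variation of its rectangular increments over grid partitions of $[s,t]^2$. Let $[G]_{r;[s,t]^2}$ be the same quantity over all partitions into rectangles. By \cite[Theorem 1]{note}, $[G]_r^r$ is super-additive and
\begin{equation}\label{grid}
[G]_{r';[s,t]^2}\le c(r,r')\,|G|_{r;[s,t]^2},\qquad r<r'.
\end{equation}
The covariance of a process $U$ is denoted by $R_U$. If $U$ is real, centered and Gaussian, and $|Z|_{L^2}\le1$, then \cite[Ch.~15]{book}
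\begin{equation}\label{CM}
\|\E[ZU]\|_{\rho;[s,t]}\le|R_U|_{\rho;[s,t]^2}^{1/2},\qquad |R_{U^D}|_{\rho}\le9|R_U|_\rho.
\end{equation}
In particular $S:\cH\to B$ is continuous.

The letters $Z_k$ denote independent standard Gaussians. A process is \emph{elementary} if it is a finite sum $Y=\sum Z_kg_k$, where the $g_k$ are continuous paths of finite $\rho$-variation starting at $0$. Its mean area is
\[
m(Y)=\E A(Y)=\sum_kA(g_k).
\]
Let $h\mapsto\tilde h$ be the Paley--Wiener isometry. For a closed subspace $V\subset\cH$ with projection $P_V$, set $\F_V=\sigma(\tilde h:h\in V)$ and $X^V=\E[X|\F_V]$. If $\dim V<\infty$, then $X^V$ is elementary and we write $m(V)=m(X^V)$. The Karhunen--Lo\`eve approximations in an orthonormal basis $(h_k)$ are the $X^{V_n}$ with $V_n=\operatorname{span}(h_1,\dots,h_n)$. If $\dim\cH<\infty$, we let $V_n=\cH$ for large $n$.

A \emph{Gaussian lift} of $X$ is a limit in probability, in $B$, of a sequence $S(X^{D_n})$ with $|D_n|\to0$, or of the lifted Karhunen--Lo\`eve approximations in some basis. Natural lifts are a special case.

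\section{Karhunen--Lo\`eve Approximations}

We first show that convergence of the lifts is decided by the mean areas. We then find out which mean areas can be reached by a choice of basis.

\subsection{Covariance and Chaos Estimates}

Let $\rho_0$ be the exponent in the standing assumption. Whenever we use the estimates of this subsection, $\rho$ denotes a fixed number in $(\rho_0,p/2)$.

\begin{lemma}\label{control}
There is a constant $K$ with the following property. If $Y=X^D$, or $Y=X^V$ with $\dim V<\infty$, there is a non-decreasing function $\tau$ with $\tau_{0,1}\le K$ such that, for $s<t$ and $|Z|_{L^2}\le1$,
\[
\|\E[ZY]\|_{\rho;[s,t]}\le\tau_{s,t}^{1/(2\rho)},\qquad|R_Y|_{2;[s,t]^2}\le\tau_{s,t}^{1/\rho}.
\]
\end{lemma}

\begin{proof}
Write $Y=\Pi U$, where $U$ is $X$ or $X^D$ and $\Pi$ is an orthogonal projection of $L^2(\Omega)$. Take $\tau_t=C\sum_i[R_U^{ii}]^\rho_{\rho;[0,t]^2}$, with $C$ large depending on $d$. This is bounded uniformly by \eqref{grid} and \eqref{CM}. The first estimate follows from \eqref{CM}, since $\E[ZY]=\E[(\Pi Z)U]$.

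For the second, take two dissections of $[s,t]$. Let $F,G$ be the linear maps from Euclidean spaces into $L^2(\Omega)$ which send the unit vectors to the increments of $U^i$ along the first dissection, and of $U^j$ along the second. The rectangular increments of $R_Y^{ij}$ are the entries of $F^*\Pi G$, and
\begin{align*}
|F^*\Pi G|_{HS}^2=\tr(FF^*\Pi GG^*\Pi)&\le|F^*F|_{HS}\,|G^*G|_{HS}\\
&\le|R_U^{ii}|_{2;[s,t]^2}\,|R_U^{jj}|_{2;[s,t]^2}.\qedhere
\end{align*}
\end{proof}

For elementary $Y$, let $W^k(Y)$ be the component of $S^k(Y)$ in the $k$-th Wiener chaos. The mean $M_{s,t}=\E S^2(Y)_{s,t}=\frac12\E[Y_{s,t}^{\otimes2}]+m(Y)_{s,t}$ satisfies Chen's relation
\begin{equation}\label{chen}
M_{s,t}=M_{s,u}+M_{u,t}+\E[Y_{s,u}\otimes Y_{u,t}].
\end{equation}
Wick's formula gives
\begin{equation}\label{wick}
S^1(Y)=W^1(Y),\quad S^2(Y)=W^2(Y)+M,\quad S^3(Y)=W^3(Y)+L(Y).
\end{equation}
Here $L(Y)$ is the sum of three contractions, the last of which we rewrite using \eqref{chen}:
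\[
L(Y)^{ijk}_{s,t}=\int_s^tM^{ij}_{s,u}\,dY^k_u+\int_s^tM^{jk}_{u,t}\,dY^i_u+\int_s^t(M_{s,t}-M_{s,u}-M_{u,t})^{ik}\,dY^j_u.
\]

\begin{lemma}\label{top}
Let $k\le[p]$ and $q<\infty$. As $|D|\to0$, $W^k(X^D)$ converges in $L^q(B_k)$ to a limit $W^k$. For $\dim V<\infty$ we have $W^k(X^V)=\E[W^k|\F_V]$. For closed subspaces with $P_{V_n}\to P_V$ strongly, $\E[W^k|\F_{V_n}]\to\E[W^k|\F_V]$ in $L^q(B_k)$.
\end{lemma}

\begin{proof}
Realize $X=k^{-1/2}(X_{(1)}+\dots+X_{(k)})$ with independent copies $X_{(l)}$. For fixed $i_1,\dots,i_k$, the process $(X_{(1)}^{i_1},\dots,X_{(k)}^{i_k})$ has independent components. Let $I^D$ be the iterated integral, with index $(1,\dots,k)$, of its interpolation on $D$. By the first assertion of Theorem \ref{FV}, $I^D$ converges in $L^q$ for the norm $\|\cdot\|_{p/k}$.

Conditioning on a Gaussian subspace acts on a Wick product by projecting each factor. Hence $\E[I^D|X]=k^{-k/2}W^k(X^D)^{i_1\dots i_k}$, which proves the first claim. The same rule gives $\E[W^k(X^D)|\F_V]=W^k((X^V)^D)$, and the second claim follows from continuity of Young integrals. The rule also proves the third claim for the finite sum of Wick products $W^k(X^D)$. That claim passes to $W^k$ because conditional expectations are contractions of $L^q(B_k)$.
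\end{proof}

\begin{lemma}\label{first}
Let $p\ge3$, and let $Y^n,\hat Y^n$ be processes as in Lemma \ref{control} whose mean areas are bounded in $B_2$. If
\[
\eps_n:=\sup_t|Y_t^n-\hat Y^n_t|_{L^2}+\|m(Y^n)-m(\hat Y^n)\|_\infty\to0,
\]
then $L(Y^n)-L(\hat Y^n)\to0$ in every $L^q(B_3)$.
\end{lemma}

\begin{proof}
We drop the index $n$; no constant depends on it. Let $\tau_t$ be the sum of $t$, the two functions given by Lemma \ref{control}, and $\|m(Y)\|^{p/2}_{p/2;[0,t]}+\|m(\hat Y)\|^{p/2}_{p/2;[0,t]}$. Then $\tau_{0,1}\le C$ and $|M_{s,t}|\le C\tau_{s,t}^{2/p}$.

Choose $r>2$ with $1/r+1/\rho>1$. Along a dissection $(u_i)$ of $[s,t]$, the increments of $u\mapsto M_{s,u}$ are
\[
M_{u_i,u_{i+1}}+R_Y([s,u_i]\times[u_i,u_{i+1}]).
\]
These rectangles have disjoint interiors, so \eqref{grid} and Lemma \ref{control} apply. The path $u\mapsto M_{u,t}$ is treated in the same way. Thus every integrand $f$ in $L(Y)_{s,t}$ or $L(\hat Y)_{s,t}$ satisfies
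\[
\sup|f|+\|f\|_{r;[s,t]}\le C\tau_{s,t}^{2/p}.
\]

The $L^2$ norm of $\int f\,dY^j$ is the supremum of $|\int f\,dh|$ over $h=\E[ZY^j]$ with $|Z|_{L^2}\le1$. So Young's inequality shows that $\Lambda=L(Y)-L(\hat Y)$ satisfies
\[
|\Lambda_{s,t}|_{L^2}\le C\tau_{s,t}^\theta,\qquad\theta=\tfrac2p+\tfrac1{2\rho}>\tfrac3p.
\]
Young's inequality with slightly larger exponents, together with \eqref{interp}, gives $\gamma>0$ such that
\begin{equation}\label{small}
\Big|\int f\,dh\Big|\le C\,(\sup|f|\cdot\operatorname{osc}h)^\gamma
\end{equation}
as long as $\sup|f|$, $\|f\|_r$ and $\|h\|_\rho$ stay bounded. The integrands for $Y$ and $\hat Y$ differ uniformly by $O(\eps)$, and so do the paths $h$. Hence $|\Lambda_{s,t}|_{L^2}\le C\eps^\gamma$.

Finally, move one endpoint of $[s,t]$ so that its $\tau$-value changes by $\delta$. By \eqref{chen}, the integrands change by $O(\delta^{1/(2\rho)})$ on the common part of the two intervals. On the remaining part, $h$ has oscillation $O(\delta^{1/(2\rho)})$. By \eqref{small}, $\Lambda_{s,t}$ changes by $O(\delta^{\gamma/(2\rho)})$ in $L^2$. We conclude by Lemma \ref{field} of the appendix.
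\end{proof}

\subsection{Convergence and the Choice of a Basis}

Set $W=\Anti W^2$.

\begin{proposition}\label{conv}
Let $V\subset\cH$ be closed, and let $Y^n=X^{V_n}$ with $\dim V_n<\infty$ and $P_{V_n}\to P_V$ strongly. When $V=\cH$, we allow some or all of the terms to be replaced by $X^{D_n}$ with $|D_n|\to0$.

Then $S(Y^n)$ converges in probability if and only if $m(Y^n)$ converges in $B_2$, to $m$ say. In that case the convergence holds in every $L^q(B)$. The limit depends only on $(V,m)$, and its area is $m+\E[W|\F_V]$.
\end{proposition}

\begin{proof}
By Lemma \ref{top}, each $W^k(Y^n)$ converges in every $L^q(B_k)$. In particular $Y^n$ converges, so $\E[(Y^n_{s,t})^{\otimes2}]$ converges in $B_2$. Since $A(Y^n)=\Anti W^2(Y^n)+m(Y^n)$, the condition is necessary. If it holds, Lemma \ref{first} shows that $L(Y^n)$ is Cauchy when $p\ge3$, and \eqref{wick} gives convergence. Interlacing two sequences shows that the limit depends only on $(V,m)$.
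\end{proof}

Let $\X$ be a Gaussian lift with mean area $m$, and let $\ell\in B_2^*$. For $\dim V<\infty$, the variance of $\ell(A(X^V))$ is $2|P_VQ_\ell P_V|_{HS}^2$, and by Lemma \ref{top} it is at most $\E[\ell(W)^2]$. So $Q_\ell$ is Hilbert--Schmidt. Applying Lemma \ref{top} along an eigenbasis, with eigenvalues $\lambda_k$, we obtain
\begin{equation}\label{spectral}
\ell(A(\X))=\ell(m)+\sum_k\lambda_k(Z_k^2-1).
\end{equation}

\begin{theorem}\label{KL}
For a Gaussian lift $\X$ with mean area $m$, the following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{T} holds.
\item[(ii)] In some orthonormal basis of $\cH$, the lifted Karhunen--Lo\`eve approximations converge to $\X$ in every $L^q(B)$.
\item[(iii)] There are elementary processes $Y^n$, on any probability space, such that $R-R_{Y^n}$ is a positive semi-definite kernel, $R_{Y^n}\to R$ pointwise, and $m(Y^n)\to m$ in $B_2$.
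\end{itemize}
\end{theorem}

\begin{remark}
By Proposition \ref{conv}, the bases in (ii) are exactly those with $\sum_kA(h_k)=m$. For the natural lift with independent components, a componentwise basis has $A(h_k)=0=m$. One cannot ask for every basis, even for planar Brownian motion. There the primitives of $e^{2\pi ikt}$ and $ie^{2\pi ikt}$, $k\in\mathbb Z$, form a basis, with total areas $1/(4\pi k)$ for $k\neq0$, so the order matters.
\end{remark}

\begin{proof}
Proposition \ref{conv} shows that (ii) implies (iii).

\underline{(iii) implies (i).} Write $Y^n=\sum Z_kg_k$. Domination of the covariance means that $g_k\in\cH$ and that $T_n=\sum\langle g_k,\cdot\rangle g_k$ satisfies $0\le T_n\le I$. Point evaluations are total in $\cH$, so $R_{Y^n}\to R$ gives $T_n\to I$ weakly. Computing in an eigenbasis of $Q_\ell$ and using Fatou's lemma, we get $\tr(T_nQ_\ell^\pm)\to\tr Q_\ell^\pm$ in $[0,\infty]$. Since
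\[
\tr(T_nQ_\ell^+)-\tr(T_nQ_\ell^-)=\ell(m(Y^n))\to\ell(m),
\]
condition \eqref{T} follows.

\underline{(i) implies (ii).} Fix $V$ with $\dim V<\infty$, and consider
\[
\mathcal C=\Big\{m(V)+\sum_kt_kA(f_k):\ (f_k)\text{ finite orthonormal in }V^\perp,\ 0\le t_k\le1\Big\}.
\]
This set is convex, being an affine image of the finite rank operators $0\le T\le P_{V^\perp}$. With $Q'=P_{V^\perp}Q_\ell P_{V^\perp}$ we have
\[
\sup_{\mathcal C}\ell=\tr(P_VQ_\ell)+\tr(Q')^+.
\]
Suppose this is finite. Then $\tr Q_\ell^+<\infty$, because $Q_\ell-Q'$ has finite rank. By \eqref{T}, $Q_\ell$ is of trace class and $\ell(m)=\tr(P_VQ_\ell)+\tr Q'\le\sup_{\mathcal C}\ell$. The Hahn--Banach theorem now gives $m\in\overline{\mathcal C}$.

Next we round the $t_k$ to $0$ or $1$. In the rest of the proof, $\|\cdot\|$ is the norm of $B_2$. Put $\eta(V)=\E\|\E[W|\F_{V^\perp}]\|$. For a finite orthonormal family $(f_k)$ in $V^\perp$, Lemma \ref{top} shows that the conditional expectation of $W$ given $(|\tilde f_k|)_k$ is $\sum(\tilde f_k^2-1)A(f_k)$. By symmetrization and Jensen's inequality, with independent random signs $\epsilon_k$,
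\begin{equation}\label{signs}
\E\Big\|\sum\epsilon_kA(f_k)\Big\|\le C\,\E\Big\|\sum(\tilde f_k^2-1)A(f_k)\Big\|\le C\eta(V).
\end{equation}
Let $\beta_k$ be independent Bernoulli variables with means $t_k$. By symmetrization and the contraction principle, $\E\|\sum(\beta_k-t_k)A(f_k)\|\le C\eta(V)$. Choose an outcome satisfying this bound, and add to $V$ those $f_k$ with $\beta_k=1$. Since $m\in\overline{\mathcal C}$, we obtain for each $\delta>0$ a finite-dimensional $V'\supset V$ with
\[
\|m(V')-m\|\le C\eta(V)+\delta.
\]

Alternate this step with adding the next vector of a fixed dense sequence. By Lemma \ref{top}, $\eta(V)\to0$ as $P_V\to I$. We therefore get increasing finite-dimensional spaces $U_n$ with dense union and $m(U_n)\to m$. By \eqref{signs} and Lemma \ref{order} of the appendix, an orthonormal basis $(f_k)$ of $U_{n+1}\ominus U_n$ can be ordered so that all partial sums of $\sum A(f_k)$ have norm at most
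\[
2\|m(U_{n+1})-m(U_n)\|+2C\eta(U_n).
\]
This bound tends to zero. Concatenating a basis of $U_1$ with these bases gives a basis $(h_k)$ of $\cH$ with $\sum A(h_k)=m$. Proposition \ref{conv} gives (ii).
\end{proof}

\section{Support Theorem for Correlated Components}

\subsection{The Trace Criterion}

A \emph{linear observable} is a random variable $\Xi$ in a separable Banach space whose continuous linear functionals lie in the first chaos of $X$. Its value at $h\in\cH$ is $Gh=\E[\tilde h\,\Xi]$.

\begin{theorem}\label{main}
A Gaussian lift $\X$ satisfies \eqref{T} if and only if, for every linear observable $\Xi$,
\begin{equation}\label{joint}
\supp(\Xi,\X)=\overline{\{(Gh,S(h)):h\in\cH\}}.
\end{equation}
In particular, \eqref{T} implies $\supp\X=\overline{S(\cH)}$.
\end{theorem}

\begin{remark}
Suppose that $|R^{ii}|_{\rho;[s,t]^2}\le C|t-s|^{1/\rho}$. Then Proposition \ref{conv} and Theorems \ref{KL} and \ref{main} also hold when $B_k$ carries the $k/p$-H\"older norm throughout. The proofs are the same with $\tau_t=Ct$, using the H\"older versions of Theorem \ref{FV} and of \eqref{CM} from \cite[Ch.~15]{book}.
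\end{remark}

\begin{proof}
Assume \eqref{T}, and let $(V_n)$ come from the basis in Theorem \ref{KL}. Write $\Psi(h)=(Gh,S(h))$ and $\Sigma=\supp(\Xi,\X)$. Since $GX^{V_n}=\E[\Xi|\F_{V_n}]$, we have $\Psi(X^{V_n})\to(\Xi,\X)$ in $L^2$. Hence $\Sigma\subset\overline{\Psi(\cH)}$.

For the other inclusion fix $j$, and let $n>j$. We use Lemma \ref{freeze} of the appendix to set the coordinates $Z_{j+1},\dots,Z_n$ to zero. It gives $l(n)>n$ such that
\[
\E\operatorname{dist}(\Psi(X^{U_n}),\Sigma)\le1/n,\qquad U_n=V_j\oplus(V_{l(n)}\ominus V_n).
\]
As $n\to\infty$ we have $P_{U_n}\to P_{V_j}$ and $GX^{U_n}\to GX^{V_j}$. Moreover
\[
m(U_n)=m(V_j)+m(V_{l(n)})-m(V_n)\to m(V_j).
\]
By Proposition \ref{conv}, $\Psi(X^{U_n})\to\Psi(X^{V_j})$, so $\Psi(X^{V_j})\in\Sigma$ almost surely. The law of $X^{V_j}$ has full support in $V_j$, and $\Psi$ is continuous. Hence $\Psi(V_j)\subset\Sigma$ for all $j$, and so $\Psi(\cH)\subset\Sigma$.

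Conversely, assume \eqref{joint}. Since we may replace $\ell$ by $-\ell$, it is enough to check \eqref{T} when $\tr Q_\ell^+<\infty$. Let $(h_k)$ be the eigenbasis used in \eqref{spectral}. Take the $\cH$-valued observable $\Xi=\sum(\lambda_k^+)^{1/2}Z_kh_k$, and the continuous function $\Phi(y,\mathbf x)=\ell(A(\mathbf x))-|y|^2$. Then $\Phi(Gh,S(h))=-\langle Q_\ell^-h,h\rangle$ has supremum $0$ over $\cH$. On the other hand,
\[
\Phi(\Xi,\X)=\ell(m)-\tr Q_\ell^++\sum_k\lambda_k^-(1-Z_k^2).
\]
The last series has essential supremum $\tr Q_\ell^-\in[0,\infty]$. Indeed, any finite number of the $Z_k$ are small with positive probability, and the remainder is independent of them and centered. By \eqref{joint} the two suprema agree, so $\ell(m)-\tr Q_\ell^++\tr Q_\ell^-=0$.
\end{proof}

For $p<3$ the support can be described without \eqref{T}. We do not have such a description for $p\ge3$.

\begin{proposition}\label{general}
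Let $p<3$, let $\X$ be a Gaussian lift with mean area $m$, and let $(V_n)$ come from any orthonormal basis. Put $F_n(g)=S(g)+(0,m-m(V_n))$. Then $\mathbf x\in\supp\X$ if and only if $F_n(g_n)\to\mathbf x$ in $B$ for some sequence $g_n\in V_n$.
\end{proposition}

\begin{proof}
By \eqref{wick} and Lemma \ref{top}, $F_n(X^{V_n})\to\X$ in $L^2(B)$. So every neighbourhood of a point of the support meets $F_n(V_n)$ for all large $n$.

Conversely, let $F_n(g_n)\to\mathbf x$. By Lemma \ref{freeze}, we can choose $l=l(n)>n$ so that, with $Y=X^{V_l\ominus V_n}$, the expected distance from $F_l(g_n+Y)$ to $\supp\X$ tends to zero. The difference $F_l(g_n+Y)-F_n(g_n)$ has first level $Y$ and second level
\[
W^2(Y)_{s,t}+\tfrac12\E[Y_{s,t}^{\otimes2}]+Y_{s,t}\otimes(g_n)_{s,t}+2\Anti\Lambda_{s,t},
\]
where $\Lambda_{s,t}=\int_s^t(g_n)_{s,u}\otimes dY_u$. Since $\|g_n\|_p$ is bounded, Lemma \ref{top} shows that all terms except the last tend to zero. For the last one, note that $1/p+1/\rho>1$, and add $t+\|g_n\|^p_{p;[0,t]}$ to the function $\tau$ of Lemma \ref{control}. As in Lemma \ref{first}, Young's inequality and \eqref{small} give the hypotheses of Lemma \ref{field}, now with $\theta=1/p+1/(2\rho)>2/p$. Thus $\Lambda\to0$ in $L^2(B_2)$, and $\mathbf x\in\supp\X$.
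\end{proof}

\subsection{Covariance of Finite 1-Variation}

\begin{theorem}\label{one}
Suppose that all entries of $R$ have finite $1$-variation, and let $p\in(2,4)$. Then the natural lift $\X$ exists and satisfies \eqref{T}. Hence it is a limit of Karhunen--Lo\`eve approximations, and $\supp\X=\overline{S(\cH)}$.
\end{theorem}

\begin{proof}
The rectangular increments of $R$ define a matrix-valued measure on $[0,1]^2$. By continuity, the marginals of its total variation measure $|R|$ have no atoms. After rescaling $X$, they are bounded by an atomless probability measure $\mu$ of full support.

Let $\mathcal A$ be the set of matrix-valued measures $G$ such that both marginals of $|G|$ are bounded by a multiple of $\mu$. By Cauchy--Schwarz, the formula $\langle f,Gg\rangle=\iint f(u)^TG(du,dv)g(v)$ identifies $G\in\mathcal A$ with a bounded operator on $L^2(\mu;\R^d)$. Composition of kernels makes $\mathcal A$ an algebra, and $0\le R\le I$. For $G\in\mathcal A$ set
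\begin{align*}
a(G)_{s,t}&=\Anti G(\{s<u<v<t\}),\\
\delta_D(G)&=|G|(\{u<v,\ u\text{ and }v\text{ in the same interval of }D\}).
\end{align*}
Then $\|a(G)\|_1\le|G|([0,1]^2)$, and $\delta_D(G)\to0$ as $|D|\to0$.

\underline{Step 1: existence of the lift.} For intervals $I,J$ of $D$, the covariance measure of $X^D$ spreads $R(I\times J)$ uniformly over $I\times J$. Since $R(I\times I)$ is symmetric,
\[
\|m(X^D)\|_1\le1,\qquad\|m(X^D)-a(R)\|_\infty\le\delta_D(R)+8\max_I\mu(I).
\]
By \eqref{interp} and Proposition \ref{conv}, the natural lift exists and $m=a(R)$.

It remains to verify (iii) of Theorem \ref{KL}. Fix $\eps>0$. The polynomials given by $q_0=0$ and $q_{k+1}=q_k+(x-q_k^2)/2$ increase uniformly to $\sqrt x$ on $[0,1]$. Taking $U=q_k(R)$ with $k$ large, we get
\[
R=U^2+\Gamma,\qquad U=U^*\in\mathcal A,\qquad\Gamma\in\mathcal A,\qquad0\le\Gamma\le\eps I.
\]
We approximate the two summands in different ways. Let $D_n$ divide $[0,1]$ into $n$ intervals of $\mu$-measure $1/n$. Its mesh tends to zero.

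\underline{Step 2: the summand $\Gamma$.} Let $\xi$ be an isonormal process on $L^2(\mu;\R^d)$. The process $\Theta_t^i=\xi(\Gamma^{1/2}1_{[0,t]}e_i)$ has covariance $\Gamma$. Let $Y$ be its conditional expectation given $(\Theta_t)_{t\in D_n}$. Then $Y_t=\int_0^t\dot Y\,d\mu$ with $\dot Y=\sum\xi(f_k)\Gamma^{1/2}f_k$, for at most $dn$ orthonormal vectors $f_k$. So $Y$ is elementary and
\[
\E\int|\dot Y|^2d\mu\le dn\eps.
\]
The remainder $\Theta'=\Theta-Y$ is independent of $Y$, vanishes on $D_n$, and satisfies $\E|\Theta'_{s,t}|^2\le d\eps\mu([s,t])$. In particular $R_Y\le\Gamma$, and $R_Y\to\Gamma$ uniformly as covariance functions.

Put $b=m(Y)-a(\Gamma)$. If $D_n$ cuts $[s,t]$ into consecutive intervals $J_1,\dots,J_k$, Chen's relation gives
\[
b_{s,t}=\sum_ib_{J_i}-\sum_{i<j}\Anti\E[\Theta'_{J_i}\otimes\Theta'_{J_j}].
\]
Only the pair $(1,k)$ can contribute to the second sum, and it contributes at most $d\eps\mu([s,t])$. For $J=J_i$, Cauchy--Schwarz gives
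\[
|b_J|\le\frac1n\,\E\int_J|\dot Y|^2d\mu+|\Gamma|(\{u<v\}\cap J^2).
\]
Summing over the intervals $[s,t]$ of an arbitrary dissection, we find
\begin{equation}\label{gamma}
\|m(Y)-a(\Gamma)\|_1\le2d\eps+\delta_{D_n}(\Gamma).
\end{equation}

\underline{Step 3: the summand $U^2$.} Here we average near the diagonal, as in Brislawn's trace formula \cite{Bri}. Define the elementary process
\[
Y'_t=\sqrt n\sum_{I,j}Z_{I,j}\,U([0,t]\times I)e_j,
\]
where $I$ runs over the intervals of $D_n$. Its covariance is $UP_nU\le U^2$, where $P_n$ is the projection onto functions constant on these intervals. It converges uniformly to $U^2$ as a covariance function. We claim that $m(Y')=a(UP_nU)\to a(U^2)$ in $B_2$. The marginals of $|UP_nU|$ are bounded by $C\mu$, uniformly in $n$. So the $m(Y')$ are equicontinuous and bounded in $1$-variation, and it is enough to prove convergence for fixed $s<t$.

Write $U(du,dx)=\vartheta(u,x)\sigma_x(du)\mu(dx)$, where $\vartheta$ takes values in the unit sphere $\mathbb S$ of the $d\times d$ matrices and the $\sigma_x$ are positive measures of bounded mass. Let $\nu_x$ be the image of $\sigma_x$ in $[0,1]\times\mathbb S$ under $u\mapsto(u,\vartheta(u,x))$. Define the bounded function
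\[
F(x,y)=\iint1_{\{s<u<v<t\}}\Anti(\alpha\beta^T)\,\nu_x(du,d\alpha)\,\nu_y(dv,d\beta).
\]
With $\pi_n=n\sum_I\mu|_I\otimes\mu|_I$ we have
\[
m(Y')_{s,t}=\int F\,d\pi_n,\qquad a(U^2)_{s,t}=\int F(x,x)\,\mu(dx).
\]
Since $\Anti(\alpha\alpha^T)=0$, the integrand in $F$ is continuous outside
\[
\{u\text{ or }v\in\{s,t\}\}\cup\{u=v,\ \alpha\ne\beta\}.
\]
For $\mu$-almost every $x$ this set is $\nu_x\otimes\nu_x$-null. Indeed, $|U|$ has atomless marginals, and $\nu_x$ is carried by a graph.

By Lusin's theorem, there is a compact set $K$ of such $x$, with $\mu(K^c)$ as small as we wish, on which $x\mapsto\nu_x$ is weakly continuous. The restriction of $F$ to $K^2$ is then continuous at each point of the diagonal. By compactness, $F(x,y)-F(x,x)\to0$ uniformly on $K^2$ as $|x-y|\to0$. Both marginals of $\pi_n$ equal $\mu$, so $\pi_n(K^2)\ge1-2\mu(K^c)$. The claim follows.

\underline{Step 4: conclusion.} Take $Y$ and $Y'$ independent. Then $Y+Y'$ is elementary, and its covariance is dominated by $R$ and tends uniformly to $R$. By \eqref{gamma} and Step 3, its mean area $m(Y)+m(Y')$ is within $3d\eps$ of $a(R)$ in $B_2$ for large $n$. Since $\eps$ is arbitrary, (iii) holds.
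\end{proof}

\subsection{Stationary Increments}

\begin{theorem}\label{stat}
Under the standing assumption, let $X$ be the restriction of a continuous Gaussian process on $[0,\infty)$ with stationary increments. If the natural lift $\X$ exists, it satisfies \eqref{T}. Hence it is a limit of Karhunen--Lo\`eve approximations, and $\supp\X=\overline{S(\cH)}$.
\end{theorem}

\begin{remark}
If every $R(s,t)$ is a symmetric matrix, then $m(X^D)=0$, and the natural lift exists by Proposition \ref{conv}. So the theorem covers every time-reversible multivariate fractional Brownian motion with Hurst indices $H_i>1/4$.
\end{remark}

\begin{proof}
The value $m_{s,t}$ is the limit of the mean areas of polygons inscribed in $X|_{[s,t]}$. Hence $m_{s,t}=\phi(t-s)$ for a continuous $\phi$. By Chen's relation,
\[
\sum_i\phi(t_{i+1}-t_i)=m_{0,1}-m(X^D)_{0,1}\to0\quad\text{as }|D|\to0.
\]
Taking all steps but the last equal to $x$, we see that $\phi(x)=o(x)$ as $x\to0$. Extend $\phi$ to $[0,\infty)$ by Chen's relation and stationarity, and then to an odd function. For all $s,t\ge0$ we then have
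\[
\Anti R(s,t)=\phi(t)-\phi(s)-\phi(t-s).
\]

Let $Y_t=\delta^{-1}\int_0^\delta X_{u,u+t}\,du$, with $\delta\le1$. By Jensen's inequality and stationarity, $R-R_Y$ is positive semi-definite. Also $R_Y\to R$ uniformly as $\delta\to0$. Let $\phi_\delta$ be the convolution of $\phi$ with $\delta^{-2}(\delta-|x|)^+$. Since $\dot Y_u=\delta^{-1}X_{u,u+\delta}$, we have $\Anti\E[\dot Y_u\otimes\dot Y_v]=\phi_\delta''(v-u)$. Therefore
\begin{gather*}
\E A(Y)_{s,t}=\phi_\delta(t-s)-(t-s)\phi_\delta'(0),\\
\phi_\delta'(x)=\delta^{-2}\int_0^\delta(\phi(x+y)-\phi(x-y))\,dy.
\end{gather*}
From $\phi(x)=o(x)$ we get $\phi_\delta'(0)\to0$. We also get $|\phi_\delta(x)|\le Cx$ on $[0,1]$, using the formula for $\phi_\delta'$ when $x\le\delta$ and the definition of $\phi_\delta$ when $x>\delta$. So $\E A(Y)\to m$ uniformly with bounded $1$-variation, and hence in $B_2$.

Finally, expand $Y=\sum Z_kg_k$ in a Karhunen--Lo\`eve series. Then $\sum\|A(g_k)\|_1\le\E\int_0^1|\dot Y|^2<\infty$. Truncating the series gives (iii) of Theorem \ref{KL}.
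\end{proof}

\subsection{A Counterexample for Every $\rho>1$}

\begin{theorem}\label{counter}
There is a continuous centered Gaussian process in $\R^2$ with the following properties. All entries of $R$ have finite $\rho$-variation for every $\rho>1$. The natural lift $\X$ exists for every $p\in(2,4)$, and
\[
A(\X)_{0,1}^{12}=\pi\ \text{ almost surely},\qquad A(h)^{12}_{0,1}=0\ \text{ for all }h\in\cH.
\]
Consequently $\supp\X\cap\overline{S(\cH)}=\emptyset$, and no lifted Karhunen--Lo\`eve expansion converges to $\X$. Moreover, no element of $\supp\X$ has its first level in $\cH$.
\end{theorem}

\begin{proof}
Identify $\R^2$ with $\mathbb C$, so that $x\wedge y=\operatorname{Im}(\bar xy)$. For $k\ge0$ let $I_k=[1-2^{-k},1-2^{-k-1}]$, and define the loop
\[
c_k(t)=\big(e^{2\pi i(t-\min I_k)/|I_k|}-1\big)1_{I_k}(t).
\]
View the integers $k\ge1$ as a binary tree, in which $k$ has children $2k,2k+1$ and generation $n(k)=\lfloor\log_2k\rfloor$. Set
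\[
X=Z_1c_0+\sum_{k\ge1}2^{-n(k)/2}\Big(Z_k\bar c_k+\frac{Z_{2k}+iZ_{2k+1}}{\sqrt2}\,c_k\Big)=:\sum_{k\ge1}Z_kg_k.
\]
The paths are continuous, since $Z_k=O(\sqrt{\log k})$ almost surely. The kernel $R_n=\sum_{n(k)=n}g_k\otimes g_k$ has $1$-variation $O(1)$. Its supremum is $O(2^{-n})$, because at most two $g_k$ of a given generation are non-zero at any time. Hence $|R_n|_\rho\le C2^{-n(1-1/\rho)}$, which is summable for $\rho>1$.

The loop $\alpha c_k+\beta\bar c_k$ encloses area $\pi(|\alpha|^2-|\beta|^2)$. So for a finite sum $h=\sum x_kg_k$,
\[
A(h)_{0,1}^{12}=\pi x_1^2+\pi\sum_{k\ge1}2^{-n(k)}\Big(\frac{x_{2k}^2+x_{2k+1}^2}2-x_k^2\Big)=0.
\]
Such sums are dense in $\cH$. Thus $Q_\ell=0$ for the functional $\ell(a)=a^{12}_{0,1}$.

We now show that $m(X^D)$ converges as $|D|\to0$. Put $b(s,t)=\E[X_s\wedge X_t]$. Let $J_{-1}=I_0$, and for $n\ge0$ let $J_n$ be the interval $\bigcup_{n(k)=n}I_k$. If $s,t\in I_k$ with $k\ge1$, then
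\[
\E[\bar X_sX_t]=2^{-n(k)}\big(c_k(s)\bar c_k(t)+\bar c_k(s)c_k(t)\big)
\]
is real. Different loops of one generation are independent, so $b=0$ on $J_n^2$ for $n\ge0$. It follows that $b=\sum_{n\ge-1}b_n$, where $b_{-1}(s,t)=c_0(s)\wedge c_0(t)$ and, for $n\ge0$, $b_n$ is the restriction of $b$ to $(J_{n-1}\times J_n)\cup(J_n\times J_{n-1})$. Each such $b_n$ is a finite sum of terms $f(s)g(t)-g(s)f(t)$, where $f$ and $g$ are Lipschitz and vanish outside the interiors of $J_{n-1}$ and $J_n$ respectively. As for $R_n$, we have $|b_n|_1\le C$ and $\sup|b_n|\le C2^{-n}$.

Write $a(b_n)_{s,t}=\frac12\int_{s<u<v<t}db_n(u,v)$, and let $b_n^D$ be the bilinear interpolation of $b_n$ on $D\times D$. Then $m(X^D)^{12}=\sum_na(b_n^D)$ and $\|a(b_n^D)\|_1\le C$. If $(u_i)$ lists the points of $(D\cap[s,t])\cup\{s,t\}$, the formula for the area of a polygon gives
\[
2a(b_n^D)_{s,t}=\sum_ib_n^D(u_i,u_{i+1})-b_n^D(s,t).
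\]
For $n\ge0$, $b_n$ is non-zero on at most one pair of consecutive points of $D$. So at most four terms on the right are non-zero, and $\|a(b_n^D)\|_\infty\le C2^{-n}$. By \eqref{interp},
\[
\sup_D\|a(b_n^D)\|_{p/2}\le C2^{-n(1-2/p)}.
\]
For fixed $n$, $a(b_n^D)\to a(b_n)$ in $p/2$-variation, by continuity of Young integrals. Dominated convergence and Proposition \ref{conv} show that the natural lift exists, with $m^{12}=\sum_na(b_n)$. Here $a(b_{-1})_{0,1}=\pi$, while $a(b_n)_{0,1}=0$ for $n\ge0$ because $\int f\,dg=\int g\,df=0$. So $\ell(m)=\pi$, and \eqref{spectral} gives $A(\X)^{12}_{0,1}=\pi$.

For the last assertion, fix $t<1$. On $[0,t]$ the process lies in a finite-dimensional space of Lipschitz paths, and $\X$ is its Young lift. This is a closed condition on rough paths, so it holds for every $\mathbf x\in\supp\X$. If the first level of $\mathbf x$ were $h\in\cH$, letting $t\to1$ would give $\mathbf x=S(h)$. But $S(h)$ has total area $0$ and $\mathbf x$ has total area $\pi$.
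\end{proof}

By Lyons' continuity theorem \cite[Ch.~10]{book}, Theorems \ref{main}, \ref{one} and \ref{stat} give the Stroock--Varadhan description for $dY=V(Y)\,d\X$ with $C_b^\infty$ vector fields: the support of the solution is the closure of the set of solutions driven by $h\in\cH$. Theorem \ref{counter} shows that this description can fail for every $\rho>1$, already for the equation on the Heisenberg group that computes the area.

\section{Appendix}

\begin{lemma}\label{field}
Fix $k\le[p]$, $\theta>k/p$, $K,\gamma>0$ and $q<\infty$. Let $\tau$ be strictly increasing with $\tau_{0,1}\le K$. Let $\Lambda$ be a centered Gaussian variable in a finite-dimensional subspace of $B_k$, such that
\[
|\Lambda_{s,t}|_{L^2}\le\min(\eps,K\tau_{s,t}^\theta),\qquad|\Lambda_{s,t}-\Lambda_{s',t'}|_{L^2}\le K(|\tau_{s,s'}|+|\tau_{t,t'}|)^\gamma.
\]
Then the $L^q(B_k)$ norm of $\Lambda$ tends to zero with $\eps$, uniformly in $\tau$ and $\Lambda$.
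\end{lemma}

\begin{proof}
On $T_j=\{2^{-j-1}K<\tau_{s,t}\le2^{-j}K\}$, the standard deviations are at most $\sigma_j=\min(\eps,C2^{-j\theta})$. In the $L^2$ metric, the covering numbers at scale $\delta\le1$ are at most $C\delta^{-2/\gamma}$. Dudley's entropy bound \cite[Ch.~11]{LT} gives
\[
\E\|\Lambda\|_{p/k}\le C\sum_{j\ge0}2^{jk/p}\,\E\sup_{T_j}|\Lambda|\le C\sum_{j\ge0}2^{jk/p}\sigma_j\sqrt{\log(e+1/\sigma_j)}.
\]
The right-hand side tends to zero with $\eps$ by dominated convergence. All moments of the norm of a Gaussian vector are comparable, which gives the claim for every $q$.
\end{proof}

The next lemma is due to Chobanyan \cite{Cho}. We include its short proof.

\begin{lemma}\label{order}
Let $x_1,\dots,x_n$ be vectors of a normed space with sum $x$, and let $\eta=\E\|\sum\epsilon_ix_i\|$. The vectors can be ordered so that all partial sums have norm at most $2\|x\|+2\eta$.
\end{lemma}

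\begin{proof}
Choose an order that minimizes the largest norm $\kappa$ of the partial sums $s_k$. By L\'evy's inequality, there are signs for which all signed partial sums $s_k'$ have norm at most $2\eta$. List the vectors with sign $+$ in order, followed by those with sign $-$ in reverse order. Each new partial sum has the form $(s_k+s_k')/2$ or $x-(s_k-s_k')/2$. Minimality gives $\kappa\le\|x\|+\kappa/2+\eta$.
\end{proof}

\begin{lemma}\label{freeze}
Let $F_l$ be Banach space valued polynomials in $Z_1,\dots,Z_l$, of bounded degree, that converge in $L^2$ to $F$. Let $F_l^z$ be obtained by replacing a fixed finite set of the variables by a deterministic vector $z$. Then $\E\operatorname{dist}(F_l^z,\supp F)\to0$ as $l\to\infty$.
\end{lemma}

\begin{proof}
Let $Z'$ be the variables that are replaced and $Z''$ the others. Write $F_l=\sum_\alpha H_\alpha(Z')F_{l,\alpha}(Z'')$, a finite expansion in orthonormal Hermite polynomials. Each $F_{l,\alpha}=\E[H_\alpha(Z')F_l\,|\,Z'']$ converges in $L^2$, to $F_\alpha$ say. Hence $F_l^z\to F^z:=\sum H_\alpha(z)F_\alpha(Z'')$, and $F=F^{Z'}$. By Fubini's theorem, almost surely $F^z\in\supp F$ for almost every $z$. By continuity in $z$, the same holds for every $z$.
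\end{proof}

\end{document}
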